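\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{claim}{\par\medskip\noindent\textbf{Claim:}\ }{\par}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\MM}{\mathfrak M}
\newcommand{\tC}{\widetilde C}
\newcommand{\cC}{\mathcal C}
\newcommand{\tcC}{\widetilde{\mathcal C}}
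\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{THE MOTIVE OF A SCHOEN SURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chow motive of every Schoen surface is a direct summand of the motive of its Albanese variety. Hence the Kimura--O'Sullivan conjecture holds for these surfaces, although the very general one is not dominated by a product of curves. We also prove Voisin's conjecture on $0$-cycles for them.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth complex projective curve of genus $2$, embedded in its Jacobian $J$, and let
$$V_B=(B\times B)\cup\Delta_J\subset J\times J.$$
This is a normal crossing surface whose two components meet along a copy of $B$. Schoen \cite{S2} (see also \cite{CMR}) proved that the Kuranishi space of $V_B$ is smooth of dimension $4$, and that the general deformation is a smooth minimal surface of general type with
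$$K^2=16,\qquad p_g=5,\qquad q=4.$$
Let $\MM$ be the Zariski closure of the set of these smoothings in the moduli space of surfaces of general type. By openness of versality, $\MM$ is an irreducible component of dimension at most $4$, and no other component passes through a smoothing. A \emph{Schoen surface} is a minimal surface whose moduli point lies in $\MM$. The general one is a double cover of a $40$-nodal quadric section of the Igusa quartic \cite{CMR, RRS}.

We study the algebraic cycles on these surfaces. For a smooth projective variety $X$, let $\h(X)$ be its contravariant Chow motive, and let $T(X)$ be the group of $0$-cycles of degree $0$ with trivial Albanese image. The main result is:

\begin{Thm}\label{1}
Let $S$ be any Schoen surface, with Albanese morphism $a\colon S\to A$. Then $T(S)$ is spanned by the products $\beta\cdot\gamma$ with $\beta,\gamma\in\Pic^0(S)$, and $\h(a)\colon\h(A)\to\h(S)$ has a right inverse. In particular, $\h(S)$ is of Abelian type and is finite-dimensional in the sense of Kimura.
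\end{Thm}

Kimura \cite{K} and O'Sullivan conjectured that all Chow motives are finite-dimensional. For surfaces, there are two general results:
\begin{enumerate}[label=(\roman*)]
\item\label{dpc} The conjecture holds for surfaces dominated by a product of curves \cite{K}.
\item\label{pg} When $p_g=0$, it is equivalent to Bloch's conjecture, a proof of which is given in the recent preprint \cite{O}.
\end{enumerate}
Neither applies to the very general Schoen surface (Remark \ref{notdpc}). The closest known case is the Fano surface of a cubic threefold, treated by Diaz \cite{D} and by Laterveer \cite{L2}. Diaz's argument rests on Bloch's theorem that the $0$-cycles on the Fano surface are generated by intersections of divisors \cite[Lecture 1]{BL}. A statement of that kind is expected whenever the holomorphic $2$-forms are generated by the $1$-forms. This is the multiplicative version of Bloch's conjecture \cite{L1}, a converse to a theorem of Esnault, Srinivas and Viehweg \cite{ESV}. The first assertion of Theorem \ref{1} proves it for Schoen surfaces.

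A further conjecture, due to Voisin \cite{V}, predicts that the alternating product of more than $p_g(S)$ elements of $T(S)$ vanishes; see \cite{L3, Vi2} for known cases. We prove:

\begin{Thm}\label{2}
For any Schoen surface $S$ and any $z_1,\dots,z_6\in T(S)$,
\begin{equation}\label{voisin}
\sum_{\tau\in\mathfrak S_6}\sgn(\tau)\,z_{\tau(1)}\times\dots\times z_{\tau(6)}=0\quad\text{in } CH_0(S^6).
\end{equation}
\end{Thm}

As far as we know, none of these three conjectures was known for the general Schoen surface. All three remain open for arbitrary surfaces.

Section \ref{criterion} reduces the splitting of $\h(a)$ to a statement on $0$-cycles. Section \ref{covers} proves that statement for certain surfaces attached to triple covers of plane quartics. Section \ref{proof} degenerates these surfaces to $V_B$ and deduces Theorem \ref{1}, and Section \ref{powers} contains the proof of Theorem \ref{2}. We work over $\CC$. Chow groups, their subgroups $\Pic^0$ and $T$, and motives have rational coefficients unless we say otherwise.

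\section{A Criterion for Splitting}\label{criterion}

Let $S$ be a smooth projective surface, and let $H\in CH^1(S)$ be the pull-back of an ample class under a morphism that is generically finite onto its image. The Hermitian form $\sqrt{-1}\int_S H\wedge\eta\wedge\bar\eta$ on $H^{1,0}(S)$ is positive definite. Therefore $\alpha\mapsto\alb(H\cdot\alpha)$ is an isogeny from the Picard variety to the Albanese variety, and
\begin{equation}\label{dec}
CH_0(S)=\Q H^2\ \oplus\ H\cdot\Pic^0(S)\ \oplus\ T(S).
\end{equation}
For $\beta,\gamma\in\Pic^0(S)$, the product $\beta\cdot\gamma$ lies in $T(S)$, since a bi-additive morphism of Abelian varieties is zero.

\begin{Def}
We call $T(S)$ decomposable if it is spanned by the products $\beta\cdot\gamma$ with $\beta,\gamma\in\Pic^0(S)$.
\end{Def}

Both this property and the validity of \eqref{voisin} are birational invariants of $S$. They also pass to special fibers.

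\begin{Prop}\label{special}
Let $\mathcal S\to N$ be a smooth projective family of surfaces over an irreducible variety, and let $N'\subset N$ be a dense open subset. If $T(S_t)$ is decomposable for all $t\in N'$, then it is decomposable for all $t\in N$. If in addition \eqref{voisin} holds for the fibers over $N'$, then it holds for every fiber.
\end{Prop}

\begin{proof}
Fix $t\in N$. We may replace $N$ by a smooth curve that passes through $t$ and meets $N'$. Let $F$ be an algebraic closure of its function field. A suitable isomorphism $F\cong\CC$ identifies $S_F$ with a very general fiber \cite[Lemma 2.1]{Vi1}, so the hypotheses hold for $S_F$.

A place of $F$ above $t$ gives specialization maps $\spe\colon CH^*(S_F^n)\to CH^*(S_t^n)$. They respect intersection products, exterior products and algebraic equivalence \cite[\S20.3]{F}. They are surjective on $0$-cycles because the family is smooth.

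Let $H$ be a relatively ample class, and lift a given $z\in T(S_t)$ to a $0$-cycle on $S_F$. The lift has degree $0$, so it equals $H\cdot\alpha+w$ with $\alpha\in\Pic^0(S_F)$ and $w\in T(S_F)$. By hypothesis $w$ is a sum of products of elements of $\Pic^0$, and hence so is $\spe(w)$. In particular $\spe(w)\in T(S_t)$. Since $z=H\cdot\spe(\alpha)+\spe(w)$, the decomposition \eqref{dec} forces $z=\spe(w)$. Both assertions follow.
\end{proof}

To pass from Chow groups to motives we use the following form of Manin's identity principle, stated in \cite[Proposition 2.1]{D} and attributed there to Kahn.

\begin{Prop}\label{manin}
Let $f\colon Y\to X$ be a morphism between smooth connected projective varieties over a field $k$. Suppose that $f^*\colon CH^*(X_\Omega)\to CH^*(Y_\Omega)$ is onto for each algebraically closed field $\Omega\supset k$. Then $\h(f)$ has a right inverse.
\end{Prop}

It is applied in the same way as for the Fano surface in \cite{D}.

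\begin{Prop}\label{split}
Let $a\colon S\to A$ be the Albanese morphism of a smooth projective surface. If $T(S)$ is decomposable and $a^*\colon H^2(A,\Q)\to H^2(S,\Q)$ is surjective, then $\h(a)$ has a right inverse.
\end{Prop}

\begin{proof}
A surjection of polarizable Hodge structures is surjective on Hodge classes, and $a^*$ is an isomorphism on $\Pic^0$. By the Lefschetz $(1,1)$-theorem, $a^*$ is therefore surjective on $CH^1$. By \eqref{dec} and decomposability, $CH^2(S)$ is spanned by products of divisors, so $a^*$ is surjective on $CH^2$ as well.

Now let $k\subset\CC$ be a countable algebraically closed field of definition for $a$, and let $\Omega\supset\CC$ be algebraically closed. A cycle on $S_\Omega$ is defined over an algebraically closed subfield of finite transcendence degree over $\CC$. Such a field is $k$-isomorphic to $\CC$, so the cycle lies in the image of $a^*$. Proposition \ref{manin} now applies.
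\end{proof}

\section{Triple Covers of Plane Quartics}\label{covers}

Let $C\subset\PP^2$ be a smooth quartic, and let $\pi\colon\tC\to C$ be a connected \'etale cyclic cover of degree $3$, with covering group generated by $\sigma$. Its Prym variety $P=(\ker\Nm)^0=\operatorname{Im}(\sigma-1)\subset J(\tC)$ has dimension $4$.

Call a line \emph{transversal} if it meets $C$ in four distinct points, and let $\Lambda\subset|K_C|=\check\PP^2$ be the set of transversal lines. The divisors $D\in\tC^{(4)}$ with $\pi_*D\in\Lambda$ form an \'etale cover $\widetilde\Lambda\to\Lambda$ of degree $81$. If $D=p_1+p_2+p_3+p_4$ lies over $\ell$, then the fiber over $\ell$ consists of the divisors
$$D_{\mathbf n}=\sigma^{n_1}p_1+\dots+\sigma^{n_4}p_4,\qquad \mathbf n=(n_1,\dots,n_4)\in(\Z/3)^4.$$
Let $\Phi\subset(\Z/3)^4$ be the subgroup defined by $\sum n_i=0$.

The closures of the components of $\widetilde\Lambda$ are the cycles with which Schoen \cite{S1} represented the Weil classes of $P$. They are the analogues for triple covers of the special subvarieties of \cite{B}. We include a proof of the description that we need.

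\begin{Prop}\label{components}
The cover $\widetilde\Lambda$ has three connected components, permuted cyclically by $\sigma$. They meet the fiber over $\ell$ in the three cosets of $\Phi$.
\end{Prop}

\begin{proof}
Consider the monodromy group $G$ of the twelve points of $\pi^{-1}(\ell\cap C)$. It commutes with $\sigma$. For two of these points $p,p'$ with $\pi(p)\ne\pi(p')$, let $r(p,p')$ be the permutation that exchanges $\sigma^kp$ and $\sigma^kp'$ for all $k$ and fixes the other six points.

The group $\pi_1(\Lambda)$ is generated by loops around simple tangent lines, and each such loop acts as some $r(p,p')$. As $\ell$ varies, the pairs $(p,p')$ form an open subset of the irreducible surface $\tC\times\tC$, so $G$ permutes them transitively. Hence $G$ is the group generated by all the $r(p,p')$.

The permutation $r(p_i,\sigma^kp_j)$ replaces $(n_i,n_j)$ by $(n_j-k,n_i+k)$, so it preserves $\sum n_i$. The composite $r(p_i,\sigma p_j)\,r(p_i,p_j)$ replaces $(n_i,n_j)$ by $(n_i-1,n_j+1)$. The orbits of $G$ are therefore the cosets of $\Phi$. Finally, $\sigma$ increases $\sum n_i$ by $4\equiv1$.
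\end{proof}

Let $W^\circ$ be one of the three components. Let $W$ be a desingularization of its closure in $\tC^{(4)}$ that is an isomorphism over $W^\circ$. For $p\in\tC$, let $H_p$ be the pull-back to $W$ of the ample divisor $p+\tC^{(3)}\subset\tC^{(4)}$. The divisors $H_p$ are algebraically equivalent to each other.

\begin{Prop}\label{key}
Fix $o\in\tC$. Then $T(W)$ is spanned by the products
$$(H_p-H_o)\cdot(H_{p'}-H_o),\qquad p,p'\in\tC.$$
In particular, $T(W)$ is decomposable.
\end{Prop}

\begin{proof}
Let $D=p_1+\dots+p_4\in W^\circ$ lie over $\ell$. The fiber of $W\to\check\PP^2$ over $\ell$ is $\{D_{\mathbf n}:\mathbf n\in\Phi\}$. The divisor $H_p$ maps into the pencil of lines through $\pi(p)$. Near any of its points in $W^\circ$, it is the pull-back of that pencil under an \'etale map. For $i\neq j$, the pencils through $\pi(p_i)$ and $\pi(p_j)$ meet transversally at the single point $\ell$. Thus
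\begin{equation}\label{int}
H_{\sigma^kp_i}\cdot H_{\sigma^mp_j}=\sum_{\mathbf n\in\Phi,\ n_i=k,\ n_j=m}[D_{\mathbf n}].
\end{equation}
Let $I\subset CH_0(W)$ be the span of all the products $H_p\cdot H_{p'}$. By \eqref{int}, the cycle $\sum_{\mathbf n}f(\mathbf n)[D_{\mathbf n}]$ lies in $I$ whenever $f\colon\Phi\to\Q$ depends on only two coordinates.

Writing $\mathbf 1(\cdot)$ for an indicator function, we have the following identity on $\Phi$:
\begin{equation}\label{identity}
9\cdot\mathbf 1(\mathbf n=0)=\sum_{i=1}^4\mathbf 1(n_i=0)+\sum_{j=2}^4\mathbf 1(n_1+n_j=0)+\sum_{i<j}\mathbf 1(n_i=n_j)-4.
\end{equation}
To check it, note that the middle sum counts the partitions of $\{1,2,3,4\}$ into two pairs on each of which $\mathbf n$ sums to zero. Both sides are therefore invariant under permutations and under $\mathbf n\mapsto-\mathbf n$. Up to these symmetries, the elements of $\Phi$ are
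$$(0,0,0,0),\quad(1,2,0,0),\quad(1,1,1,0),\quad(1,1,2,2).$$
On these elements the three sums take the values $(4,3,6)$, $(2,1,1)$, $(1,0,3)$ and $(0,2,2)$, respectively, which proves \eqref{identity}.

Every term on the right of \eqref{identity} depends on at most two coordinates, so $[D]\in I$. The points of $W^\circ$ generate $CH_0(W)$, and hence $I=CH_0(W)$. Substitute $H_p=H_o+(H_p-H_o)$ and compare with \eqref{dec} for $H=H_o$ to obtain the proposition.
\end{proof}

\section{Proof of Theorem \ref{1}}\label{proof}

Write $V=V_B$. The normal bundles of the double curve in $B\times B$ and in $\Delta_J$ are $\omega_B^{-1}$ and $\omega_B$, so $\mathcal Ext^1(\Omega_V,\OO_V)\cong\OO_B$. Along the double curve, a one-parameter deformation of $V$ has local equations $xy=f(z,t)$. Suppose that its general fiber is normal. Then $f\ne0$, and the leading coefficients of the functions $f$ with respect to $t$ form a nonzero section of $\mathcal Ext^1(\Omega_V,\OO_V)$. Such a section vanishes nowhere. So the local equations can be written
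\begin{equation}\label{local}
xy=t^k,
\end{equation}
and the nearby fibers are smooth.

We first check the cohomological hypothesis of Proposition \ref{split}.

\begin{Prop}\label{cup}
For every Schoen surface $S$, the map $a^*\colon H^2(A,\Q)\to H^2(S,\Q)$ is surjective, and $S$ contains no rational curve.
\end{Prop}

\begin{proof}
Surjectivity means that $H^2(S,\Q)$ is spanned by products of classes of degree $1$. By simultaneous resolution, all Schoen surfaces are diffeomorphic. We may therefore take $S$ to be a nearby fiber in a one-parameter smoothing of $V$. Noether's formula gives $c_2(S)=8$, so $b_2(S)=22$.

Let $H^2_0$ be the kernel of $H^2(J,\Q)\to H^2(B,\Q)$, which has dimension $5$. The kernel of $H^2(J\times J,\Q)\to H^2(B\times B,\Q)$ is $H^2_0\oplus H^2_0$, and on this subspace restriction to $\Delta_J$ is the sum map. Hence the image of $H^2(J\times J,\Q)$ in $H^2(V,\Q)$ has dimension at least $28-5=23$.

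By \eqref{local}, there is a collapsing map $c\colon S\to V$ whose fibers are circles over the double curve and points elsewhere. The kernel of $c^*$ on $H^2$ is a quotient of $H^0(V,R^1c_*\Q)$, so it has dimension at most $1$. Thus the products of classes of degree $1$ span a subspace of $H^2(S,\Q)$ of dimension at least $22$, as required.

A rational curve on a Schoen surface would be contracted by $a$. It would then be orthogonal to all of $H^2(S,\Q)$, which is impossible.
\end{proof}

\begin{Prop}\label{general}
Every Schoen surface in some dense Zariski open subset of $\MM$ is birational to one of the surfaces $W$ of Section \ref{covers}.
\end{Prop}

We prove this by letting the quartic acquire a node. Choose distinct points $b_+,b_-\in B$ with $b_++b_-\not\sim K_B$. The system $|K_B+b_++b_-|$ maps $B$ onto a one-nodal plane quartic $C_0$, identifying $b_+$ with $b_-$. Take three copies $B_i$ of $B$, indexed by $i\in\Z/3$, and glue $b_+\in B_i$ to $b_-\in B_{i+1}$. The result is an \'etale cyclic triple cover $\tC_0\to C_0$, with $\sigma(B_i)=B_{i+1}$.

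Put $C_0$ in a general pencil of quartics. Over an \'etale neighborhood $(N,0)$ of the corresponding parameter, we obtain a family $\cC\to N$ and an \'etale cyclic cover $\tcC\to\cC$ extending the given one. The total spaces are smooth, and so are the fibers over $N\setminus\{0\}$.

Let $\cP\to N$ be the fiberwise identity component of the kernel of the norm map between the generalized Jacobians. It is smooth, since $\Nm\circ\pi^*=3$. Over $0$, the toric parts of the two Jacobians have dimension $1$ and $\pi^*$ has degree $3$ on them, so $\Nm$ is an isomorphism on them. Therefore
$$P_0=\{(y_0,y_1,y_2)\in J^3: y_0+y_1+y_2=0\},$$
where $y_i$ is the restriction of a line bundle to $B_i$. In particular, $\cP$ is an Abelian scheme. We identify $P_0$ with $J\times J$ by means of $(y_1,y_2)$.

The lifts of transversal line sections form an \'etale cover of degree $81$ of an open subset of $\check\PP^2\times N$. A point of this cover above $0\in N$ is a divisor $D=D_0+D_1+D_2$, with $D_i$ supported on $B_i\setminus\{b_\pm\}$. Put $d_i=\deg D_i$. After a further \'etale base change, choose a section $t\mapsto D^*(t)$ of the cover for which $D^*(0)$ has multidegree $(4,0,0)$. Let $\cW^\circ$ be the connected component that contains this section.

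Since $\cW^\circ\to N$ is smooth and has a section, its general fiber is connected, and so is one of the surfaces $W^\circ$. By continuity, $\cW^\circ$ meets the fiber over each pair $(\ell,0)$ in one coset of $\Phi$. These cosets are distinguished by the locally constant function $d_1+2d_2 \bmod 3$, which vanishes at $D^*(0)$. Hence $\cW^\circ_0$ consists of all the lifts of multidegree
$$(4,0,0),\quad(1,3,0),\quad(1,0,3),\quad(2,1,1),\quad(0,2,2).$$

For $t\neq0$, the line bundle $u(D)=\OO(D-D^*(t))$ lies in $P_t$. By the N\'eron property, $u$ extends to a morphism $\cW^\circ\to\cP$. Let $\cW$ be the closure of $\cW^\circ$ in $\check\PP^2\times\Sym^4(\tcC/N)$; it is finite over $\check\PP^2\times N$. Let $\Gamma\subset\cW\times_N\cP$ be the closure of the graph of $u$, and let $Z\subset\cP$ be the image of $\Gamma$. We determine the special fiber of $Z$ in three steps.

\begin{claim}
Consider a point of $\Gamma_0$ with divisor $D$ and image $(y_1,y_2)\in P_0$. Let $D_i$ be the part of $D$ supported on $B_i\setminus\{b_\pm\}$. Then, for $i=1,2$, the divisor class $y_i-D_i$ on $B$ lies in $\Z b_++\Z b_-$.
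\end{claim}

\begin{proof}[Proof of Claim]
Choose an arc $\operatorname{Spec}\CC[[s]]\to\Gamma$ that is centered at the given point and dominates $N$. After ramifying the arc, we may assume that the corresponding divisor $D(s)$ is a sum of four sections. Pull back $\tcC$ along the arc and take the minimal resolution. Its special fiber consists of the $B_i$ and of chains of rational curves that replace the nodes. A section that specialized to a node now meets only a chain.

The arc also gives a line bundle $y(s)$ on this regular model, with restriction $y_i$ to $B_i$. On the generic fiber, $y(s)$ agrees with $\OO(D(s)-D^*)$. The two bundles therefore differ by a divisor supported on the special fiber. Such a divisor restricts on $B_i$ to an integral combination of $b_+$ and $b_-$. Since $D^*$ meets neither $B_1$ nor $B_2$, the claim follows.
\end{proof}

\begin{claim}
The map $\Gamma\to Z$ is birational. The fiber $Z_0$ is generically reduced, and $(Z_0)_{\mathrm{red}}\cong V$.
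\end{claim}

\begin{proof}[Proof of Claim]
The set $\cW_0\setminus\cW^\circ_0$ has dimension at most $1$. By the first claim, a component of $\Gamma_0$ lying over it maps into a countable union of curves, so it is contracted. The same holds for the components of multidegree $(4,0,0)$, $(1,3,0)$ and $(1,0,3)$. Indeed, on each of them the classes of $D_1$ and $D_2$ depend on at most one parameter, because $D_0+D_1+D_2\sim K_B+b_++b_-$ on $B$.

Two components remain. Both have multiplicity one, since $\cW^\circ\to N$ is smooth. We compute $u$ on them by twisting $\OO(D-D^*)$ to multidegree zero. The bundle $\OO_{\tcC}(B_0)$ restricts to $-b_+-b_-$, $b_-$ and $b_+$ on $B_0$, $B_1$ and $B_2$, respectively.

In multidegree $(2,1,1)$, the divisor $D$ is determined by the pair of points $(D_1,D_2)$, which ranges over an open subset of $B\times B$. Twisting by $\OO(-B_0)$ gives
$$u(D)=(D_1-b_-,\ D_2-b_+).$$
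In multidegree $(0,2,2)$, the divisor $D$ is determined by $D_1$, which ranges over an open subset of $B^{(2)}$. Twisting by $\OO(-2B_0)$ gives
$$u(D)=(D_1-2b_-,\ D_2-2b_+),$$
and the closure of the image is the surface $y_1+y_2=K_B-b_+-b_-$. On both components, $u$ is birational onto its image. The map
$$(y_1,y_2)\mapsto(y_1+b_-,\ K_B-b_+-y_2)$$
identifies $P_0$ with $\Pic^1(B)\times\Pic^1(B)$. It carries the closure of the first image to $B\times B$, and that of the second to the diagonal.

The push-forward of the cycle $[\Gamma_0]$ is thus $[V]$. It also equals $\deg(\Gamma/Z)\,[Z_0]$, and the claim follows.
\end{proof}

\begin{claim}
The normalization $\nu\colon Z'\to Z$ has special fiber $Z'_0\cong V$.
\end{claim}

\begin{proof}[Proof of Claim]
By the second claim, $Z$ is regular at the generic points of $Z_0$, so $\nu$ is an isomorphism there. The Cartier divisor $Z'_0$ on the normal threefold $Z'$ has no embedded points. It is therefore reduced, and it is finite and birational over $V$. This gives inclusions
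$$\OO_V\subset\nu_*\OO_{Z'_0}\subset\OO_{B\times B}\oplus\OO_{\Delta_J}.$$
The quotient of the last sheaf by the first is $\OO_B$.

Suppose that the first inclusion is strict. Then the second is an equality at the generic point of $B$, so the two components of $Z'_0$ meet in a finite set. This set is nonempty by Zariski's connectedness theorem. At any of its points, the punctured spectrum of the completed local ring of $Z'_0$ is disconnected. But a hypersurface in a complete normal local ring of dimension $3$ has connected punctured spectrum \cite[Exp.~XIII, Th\'eor\`eme 2.1]{G}. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Let $R$ be the variety of smooth plane quartics $C$ together with a surjection $H_1(C,\Z)\to\Z/3$. It is irreducible, because $\operatorname{Sp}_6(\Z/3)$ acts transitively on nonzero vectors. Remove from $R$ the preimage of a suitable proper closed subset of the space of quartics, and pass to a connected finite \'etale cover. We may then assume that the surfaces $W$ form a smooth projective family over $R$. The general pencil used above is not contained in the closed subset that was removed.

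By the third claim and \eqref{local}, the surface $Z'_t$ is a smooth fiber of the Kuranishi family of $V$ for general $t$ near $0$. By the second claim, it is birational to a member of the family over $R$. So all members are of general type, and their canonical models define a morphism $\mu$ from $R$ to the moduli space. Since $\MM$ is the only component through $[Z'_t]$, we have $\mu(R)\subset\MM$.

It remains to see that $\dim\mu(R)\geq4$. The map $D\mapsto\OO(D-D^*)$, for a base point $D^*$, sends $W$ to $P$. By Proposition \ref{components}, the differences of points of the image include $(\sigma p-p)+(\sigma^{-1}p'-p')$ for general $p,p'\in\tC$. So the image generates $P$, and $P$ is a quotient of $\Alb(W)$. It follows that only countably many polarized Prym varieties occur on a fiber of $\mu$. On the other hand, the Prym varieties of \'etale cyclic triple covers of curves of genus $3$ form a family of dimension $4$ \cite{S1, Fa}. Hence the constructible set $\mu(R)$ has dimension at least $4$, and it contains a dense open subset of $\MM$.
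\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
By Proposition \ref{cup}, every Schoen surface is its own canonical model. Hence all of them occur in one smooth projective family over an irreducible base, namely the part of a pluricanonical Hilbert scheme lying over $\MM$. By Propositions \ref{key} and \ref{general}, $T(S)$ is decomposable over a dense open subset of the base. By Proposition \ref{special}, it is decomposable for every Schoen surface.

Propositions \ref{split} and \ref{cup} now show that $\h(a)$ has a right inverse. The motive of an Abelian variety is finite-dimensional, and so are its direct summands \cite{K}.
\end{proof}

\begin{Rem}\label{notdpc}
{\rm The very general Schoen surface $S$ is not dominated by a product of curves. By the above, $A$ is isogenous to $P$. The latter is a very general member of a complete four-dimensional family of Abelian fourfolds of Weil type, so it is simple \cite[\S6]{vG}. Suppose that $C_1\times C_2\dashrightarrow S$ is dominant. Its composite with $a$ has the form $f_1+f_2$, with $f_i\colon C_i\to A$ nonconstant. As $A$ is simple, each $f_i^*$ is injective on holomorphic $1$-forms. Hence $(f_1+f_2)^*$ is injective on holomorphic $2$-forms. This is impossible, since $h^{2,0}(A)=6$ and $p_g(S)=5$.}
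\end{Rem}

\section{Zero-cycles on Self-products}\label{powers}

We return to the notation of Section \ref{covers}, and take coefficients in $E=\Q(\zeta)$, where $\zeta$ is a primitive cube root of unity. For $p\in\tC$, put
$$e(p)=\sum_{k\in\Z/3}\zeta^k[\sigma^kp],\qquad\bar e(p)=\sum_{k\in\Z/3}\zeta^{-k}[\sigma^kp].$$
These classes span the two nontrivial eigenspaces $U$ and $\bar U$ of $\sigma$ on $CH_0(\tC)_E$. Let $M$ and $\bar M$ be the corresponding summands of $\h(\tC)_E$. Each has four-dimensional cohomology, concentrated in degree $1$. Moreover $M^\vee\cong\bar M\otimes\LL^{-1}$, where $\LL$ is the Lefschetz motive. We need two known results.

\begin{Thm}[Kimura \cite{K}]\label{nil}
An endomorphism of a direct summand of the motive of a product of curves is invertible if it is invertible on cohomology.
\end{Thm}

\begin{Thm}[Schoen \cite{S1}]\label{weil}
The one-dimensional subspaces $H^4(\Sym^4M)=\bigwedge^4H^1(M)$ and $H^4(\Sym^4\bar M)=\bigwedge^4H^1(\bar M)$ of $H^4(\tC^4,E)$ are spanned by classes of algebraic cycles.
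\end{Thm}

They combine as follows; compare the use of finite-dimensionality in \cite{Vi2}.

\begin{Prop}\label{schur}
Let $\lambda$ be a partition of $n$ with $\lambda_1\geq3$. The exterior product $U^{\otimes n}\to CH_0(\tC^n)_E$ vanishes on the $\lambda$-isotypic component for the action of $\mathfrak S_n$. The same holds for $\bar U$.
\end{Prop}

\begin{proof}
The cycles of Theorem \ref{weil} give morphisms $\LL^2\to\Sym^4M\to\LL^2$ that are isomorphisms on cohomology. Dualizing one factor $M$, we obtain morphisms
$$\Sym^3M\longrightarrow\bar M\otimes\LL\longrightarrow\Sym^3M.$$
On cohomology these are contractions with volume forms on a four-dimensional space, so they are isomorphisms there. By Theorem \ref{nil}, $\Sym^3M$ is a direct summand of $\bar M\otimes\LL$. Since $CH^3(\bar M\otimes\LL)=CH^2(\bar M)=0$, the symmetrized exterior product of any three elements of $U$ is zero.

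The kernel of $U^{\otimes n}\to CH_0(\tC^n)_E$ is thus an $\mathfrak S_n$-submodule containing all the $\mathfrak S_3$-invariant vectors. By Young's rule, the irreducible representation indexed by $\lambda$ has a nonzero $\mathfrak S_3$-invariant vector when $\lambda_1\geq3$. The argument for $\bar U$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
By Propositions \ref{special} and \ref{general}, it is enough to prove \eqref{voisin} for the surfaces $W$, and we may extend coefficients to $E$. The universal divisor is a correspondence that induces a map $\phi\colon CH_0(\tC)_E\to CH^1(W)_E$ with $\phi([p])=H_p$. The class $h=H_p+H_{\sigma p}+H_{\sigma^2p}$ is the pull-back of a line in $\check\PP^2$, so it does not depend on $p$. We have
$$3H_p=h+\phi(e(p))+\phi(\bar e(p)).$$
By Proposition \ref{key}, $T(W)_E$ is therefore spanned by $\phi(U)\cdot\phi(U)$, $\phi(U)\cdot\phi(\bar U)$ and $\phi(\bar U)\cdot\phi(\bar U)$.

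The last of these is redundant. For $p_1+\dots+p_4\in W^\circ$, formula \eqref{int} gives
$$\phi(e(p_1))\cdot\phi(e(p_2))=\sum_{\mathbf n\in\Phi}\zeta^{n_1+n_2}[D_{\mathbf n}]=\sum_{\mathbf n\in\Phi}\zeta^{-n_3-n_4}[D_{\mathbf n}]=\phi(\bar e(p_3))\cdot\phi(\bar e(p_4)).$$
Every pair $(p_3,p_4)$ whose images in $C$ span a transversal line can be completed to a point of $W^\circ$. By the moving lemma, the corresponding tensors $\bar e(p_3)\otimes\bar e(p_4)$ span $\bar U\otimes\bar U$. Hence $T(W)_E$ is a quotient of
$$\Sym^2U\ \oplus\ (U\otimes\bar U).$$

By multilinearity, we may assume that each $z_i$ comes from one of these two summands. Then at least two of the six cycles come from $\Sym^2U$, or at least five come from $U\otimes\bar U$. It suffices to show that the alternating product of those two, or of those five, is zero. This product is obtained by applying a correspondence to a $0$-cycle on $\tC^4$ or on $\tC^{10}$. That $0$-cycle is the image of an element of
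$${\textstyle\bigwedge^2}(\Sym^2U)=\mathbb S_{(3,1)}U\qquad\text{or}\qquad{\textstyle\bigwedge^5}(U\otimes\bar U)=\bigoplus_{|\lambda|=5}\mathbb S_\lambda U\otimes\mathbb S_{\lambda'}\bar U,$$
where $\mathbb S_\lambda$ is the Schur functor and $\lambda'$ is the conjugate partition. A partition of $5$ does not fit in a $2\times2$ square, so $\lambda_1\geq3$ or $\lambda_1'\geq3$. In every case the $0$-cycle vanishes by Proposition \ref{schur}.
\end{proof}

\begin{Rem}
{\rm Let $X$ be the minimal resolution of the canonical image of a general Schoen surface $S$. It is a regular surface with $p_g=5$, and it is dominated by a blow-up of $S$. By Theorems \ref{1} and \ref{2}, its motive is of Abelian type and it satisfies Voisin's conjecture. This covers the family of $40$-nodal quadric sections of the Igusa quartic described in \cite{RRS}.}
\end{Rem}

\end{document}
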